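\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\Ears}{\mathcal E}

\title{A Banff quiver that is not Louise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the class of Louise quivers is strictly smaller than the class of
Banff quivers, which settles problem OPAC-033 of Bucher and Machacek. We also
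find a Banff quiver with a source whose deletion is not Banff. The quivers are
built by attaching vertices of even weight to a nucleus that comes from a
surface, and they are studied through a status read off from their full
subquivers. The main tool confines all sources in a mutation class to a
neighborhood of the orbit of one source with a double arrow. It needs no
assumption on the other weights.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\emph{Locally acyclic} cluster algebras were introduced by Muller \cite{Mul13}.
In practice, local acyclicity is verified by a recursion on the quiver. One
mutates until some arrow $i\to j$ lies on no bi-infinite path, and then passes
to the subquiver without $i$ and the subquiver without $j$. A quiver for which
this recursion succeeds is \emph{Banff}. It is \emph{Louise} if the recursion
can be run so that it also succeeds for the subquiver without both vertices.
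Examples come from marked surfaces \cite{Mul13} and positroid varieties
\cite{MS16}.

The Louise property is the hypothesis under which Lam and Speyer \cite{LS22}
study the cohomology of cluster varieties by Mayer--Vietoris arguments. Bucher
and Machacek proved that Banff quivers have reddening sequences \cite{BM20},
and they asked, as problem OPAC-033, whether every Banff quiver is Louise
\cite{OPAC}. Ervin and Jackson \cite{EJ} solved the two companion problems by
showing that the Banff recursion needs only sources and sinks, and they
obtained a similar partial result for Louise quivers. To our knowledge,
OPAC-033 has remained open. The difficulty is that failing to be Louise is a
statement about every source in an infinite mutation class.

We answer the question in the negative in Theorem~\ref{thm:main}. The aim of
controlling the whole mutation class is suggested by the proof by Li and Zhu \cite{LZ26} of the uniqueness conjecture
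of Fomin and Neville \cite{FN25}, which builds on the forks of Warkentin
\cite{War14}. Li and Zhu fix a \emph{nucleus} inside a quiver and assign
\emph{statuses} determined by certain full subquivers. They then show that a
mutation sequence leaving a distinguished cycle never returns to a status with
a source or a sink. Their quivers have at least two arrows between any two
vertices. Our nucleus is the quiver of a triangulated surface, so we cannot
argue by growth of weights. We prove the corresponding confinement of sources,
Theorem~\ref{thm:confine}, by a convexity argument in the cluster category. A
status defined by deleting vertices then reduces the Banff property to a finite
check on six curves.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the facts we need on Banff quivers, cluster
variables and surfaces. Section~\ref{sec:status} proves the confinement theorem
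and introduces the status. Section~\ref{sec:surface} constructs a quiver $H$
that is not Banff. Section~\ref{sec:main} shows that adding one source makes $H$
Banff, and that adding two gives a Banff quiver that is not Louise.

\section{Preliminaries}\label{sec:prelim}

Quivers are finite and have no loops or oriented $2$-cycles. We write $b_{ij}$
for the signed number of arrows $i\to j$, and $K\setminus S$ for the full
subquiver of $K$ on the complement of $S$. The \emph{row} of a vertex $w$ is the
vector $(b_{wv})_{v\ne w}$. An isolated vertex counts as a source.

\begin{definition}
An arrow is \emph{separating} if it lies on no bi-infinite directed path. The
\emph{Banff} quivers form the smallest class that contains the quivers without
arrows, is closed under mutation, and contains $K$ whenever $K$ has a
separating arrow $i\to j$ such that $K\setminus i$ and $K\setminus j$ are in the
class. The \emph{Louise} quivers are defined in the same way, with the further
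requirement that $K\setminus\{i,j\}$ be in the class.
\end{definition}

Louise quivers are Banff. By induction, so are acyclic quivers and disjoint
unions of Banff quivers.

\begin{lemma}[{cf.\ \cite{EJ}}]\label{lem:source-step}
In both recursions one may require that $i$ be a source.
\end{lemma}

\begin{proof}
If $i\to j$ is separating, then either no oriented cycle has a path to $i$, or
no oriented cycle can be reached from $j$. In the first case, mutate the proper
ancestors of $i$, each when it is a source. Then $i$ is a source. In the second
case, make $j$ a sink in the same way, mutate at $j$, and exchange the names of
$i$ and $j$. The mutation classes of the three subquivers do not change.
\end{proof}

Banff quivers have reddening sequences \cite{BM20}. The existence of a reddening
sequence is preserved by mutation, by passing to full subquivers \cite{Mul16},
and by triangular extension \cite{CL19}. All quivers below are assumed to have
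one.

A \emph{variable} of $K$ is a cluster variable, and variables are
\emph{compatible} if they lie in a common cluster. We use three known facts.

\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item Pairwise compatible variables lie in a common cluster, and the seeds
containing a compatible set $U$ are connected by mutations outside $U$
\cite{CL20}. Deleting $U$ from such a seed therefore gives a quiver $K/U$ that
is well defined up to mutation. Its variables are the variables of $K$ that are
compatible with $U$ and not in $U$, with the same compatibility relation.

\item A nondegenerate potential on $K$ over $\mathbb C$ is Jacobi-finite
\cite{BDP14}, so it defines a Hom-finite $2$-Calabi--Yau cluster category
\cite{Ami09}. Variables correspond to reachable indecomposable rigid objects,
and seeds to reachable cluster-tilting objects $T$ \cite{CKLP13}. We let an
arrow $i\to j$ correspond to a map $T_j\to T_i$. Two variables are compatible
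if and only if $\Ext^1$ between them vanishes, since its dimension is their
compatibility degree \cite{FG24}. The shift $[1]$ permutes the variables and the
seeds, and it preserves the quivers of the seeds.

\item A \emph{compatible sum} $W$, that is, a direct sum of pairwise compatible
variables, has a $g$-vector $g(W)$ in every seed, namely its index. Thus
$g(T_j)=\mathbf e_j$ and $g(T_j[1])=-\mathbf e_j$. Under mutation, $g(W)$ changes
in the same way as the row of an additional unmutated vertex \cite{DK08}.
Restricting coordinates to a full subquiver maps the $g$-vector cone of any
cluster into the $g$-vector cone of a single cluster of that subquiver
\cite{CL20}.
\end{enumerate}

A variable $Y$ is a \emph{source variable} if its vertex is a source in some
seed. Its \emph{neighbors} are the variables at the heads of the arrows from $Y$
in that seed, and $E_Y$ is their direct sum, taken with multiplicities.

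\begin{lemma}\label{lem:sources}
Let $Y$ be a source variable of $K$.
\begin{enumerate}
\item Mutation at the source $Y$ gives $Y[1]$, and $Y[1]\to E_Y\to Y$ is an
Auslander--Reiten triangle. In particular, $E_Y$ depends only on $Y$. All shifts
of $Y$ are source variables.
\item A variable compatible with $Y$ and $Y[1]$ is compatible with $E_Y$. The
converse holds for variables other than $Y$ and $Y[1]$.
\item Let $U\not\ni Y$ be a compatible set that is compatible with $Y$. Then $Y$
is a source variable of $K/U$. A neighbor of $Y$ that is compatible with $U$ and
not in $U$ remains a neighbor, with at least the same multiplicity. If $E_Y$ is
compatible with $U$, then there are no other neighbors.
\item In a seed in which $Y$ is a source, $\max(g_Y(W),0)=\dim\Hom(Y,W)$ for
every compatible sum $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The exchange triangles at $Y$ are $Y\to0\to Y[1]$ and $Y[1]\to E_Y\to Y$.
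The second is nonsplit, $\Ext^1(Y,Y[1])$ is one-dimensional, and the
Auslander--Reiten translation is $[1]$.

(ii) The first statement follows from the long exact sequence. If $W\ne Y$ is
indecomposable, then $\Hom(W,E_Y)\to\Hom(W,Y)$ is onto, so $\Ext^1(W,Y[1])$
embeds in $\Ext^1(W,E_Y)$. The argument for $Y$ is dual.

(iii) In any seed containing $Y$, the row of $Y$ is the $g$-vector of $E_Y$ in
$K/Y$. Take a seed that contains $Y$, $U$ and the neighbors in question, delete
$U$, and apply (C3).

(iv) We have $\End(Y)=\mathbb C$, and $Y$ has no nonzero maps to the other
summands of $T$. So $Y$ occurs $\dim\Hom(Y,W)$ times in the minimal right
$\operatorname{add}T$-approximation of $W$. The two terms defining the index of
a rigid object have no common summand \cite{DK08}.
\end{proof}

By Lemma~\ref{lem:source-step}, a Banff quiver $K$ with an arrow has a source
variable $Y$ with a neighbor $Z$ such that $K/Y$ and $K/Z$ are Banff. For a
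Louise quiver, $Y$ and $Z$ can be chosen so that $K/Y$, $K/Z$ and $K/\{Y,Z\}$
are Louise. Shifting $Y$ and $Z$ together does not change these mutation
classes. We call a quiver \emph{peelable} if it can be reduced to the empty
quiver by deleting source variables one at a time. Banff quivers are peelable.
A quiver is not peelable if one of its components has no source variable.

A \emph{coloring} is a partition of the vertices such that $b_{ij}$ is even
whenever $i$ and $j$ have different colors. Mutation preserves this property.
Modulo $2$, the $g$-vectors of a cluster form an invertible block diagonal
matrix. Hence every variable has a well-defined color, which is preserved by the
shift, and its $g$-vector has an odd coordinate at a vertex of that color.

\begin{lemma}\label{lem:link}
Add to $K$ some vertices $f$ that have no outgoing arrows. Suppose that a
sequence of mutations in $K$ avoids a vertex $w$ and makes $w$ a source of $K$.
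Then it does not change any $b_{wf}$, and it creates no arrows between the added
vertices. The same holds with all arrows reversed.
\end{lemma}

\begin{proof}
By sign coherence of $c$-vectors, no arrows arise between the added vertices,
and the final value of $b_{wf}$ is $\sum_v c_w(v)b_{vf}$; see \cite{CL19}. It
remains to show that $c_w=\mathbf e_w$. We argue as in the hemisphere lemma of
\cite{BHIT17}. Only $c_w$ has a nonzero $w$-coordinate, and this coordinate is
$1$. So the basis $(\gamma_v)$ dual to the $c$-vectors has
$\gamma_w=\mathbf e_w$. Mutation at the green source $w$ negates $c_w$ and
$\gamma_w$ and fixes the other vectors. In every seed, each coordinate has
constant sign on the dual basis \cite{DWZ10,NZ12}. Hence $\gamma_v$ has
$w$-coordinate $0$ for $v\ne w$, and $c_w=\mathbf e_w$.
\end{proof}

We recall the surface model from \cite{FST08,FT18}. Our surfaces are oriented,
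may be disconnected, and have all marked points on the boundary. Variables are
arcs, mutations are flips, and deleting an arc cuts the surface along it. The row
of an additional vertex is the vector of shear coordinates of a unique
lamination. Deleting an arc cuts this lamination as well, and pieces that cut
off a disk with at most one marked point are discarded.

Moving the endpoints of an arc $\gamma$ slightly along the boundary, in one
direction or the other, gives curves $\lambda^\pm(\gamma)$. Their coordinates
are $\pm\mathbf e_\gamma$ in every triangulation containing $\gamma$, so
$\lambda^+(\gamma)$ represents $g(\gamma)$. We have
$\lambda^-(\gamma)=\lambda^+(\rho\gamma)$, where $\rho$ moves both endpoints to
adjacent marked points. A lamination without closed curves equals
$\lambda^+(\Gamma)$ for a unique compatible multiset $\Gamma$ of arcs.

A surface is \emph{good} if each component has at least two marked points. A
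\emph{handle loop} is an arc that cuts off a component with exactly one marked
point. A \emph{handle curve} is a curve $\lambda^+(v)$ with $v$ a handle loop.
Equivalently, it is a nontrivial curve with both ends on one boundary segment
that cuts off a subsurface without marked points.

\begin{lemma}[{cf.\ \cite[Section~10]{Mul13}}]\label{lem:surfaces}
\begin{enumerate}
\item The quiver of a good surface is Banff.
\item A surface with one marked point has no source variable. A handle loop is
not a source variable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the surface is connected. A disk has type $A$. In any
other good surface, two distinct boundary segments are joined by a nonseparating
simple path. Thicken this path to a quadrilateral. One diagonal $Y$ is a source,
and its neighbors are the two sides that are not boundary segments. These sides
and $Y$ are nonseparating, so cutting along any of them leaves a good surface.
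Now use induction on the number of arcs.

(ii) In every triangulation, each of the arcs in question is a side of a
triangle with no boundary side. It therefore lies on an oriented $3$-cycle.
\end{proof}

\section{Confinement of sources and the solvable status}\label{sec:status}

We first show that one double arrow at a source restricts every other source in
the mutation class. We then use this to define a status.

\subsection{Sources with a double arrow}

Fix a source variable $X$, and suppose that $E_0\oplus E_0$ is a direct summand
of $E_X$, where $E_0$ has $r\ge1$ indecomposable summands. For a compatible sum
$W$ and integers $k,n$, put
\begin{gather*}
 V_{2k}=X[k],\qquad V_{2k+1}=E_0[k],\\
 s_n(W)=\dim\Ext^1(V_n,W),\qquad d_n(W)=s_{n+1}(W)-s_n(W).
\end{gather*}
A \emph{zero} of $W$ is an index $n$ with $s_n(W)=0$.

\begin{theorem}\label{thm:confine}
Let $W$ and $W'$ be compatible sums that are compatible with each other.
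\begin{enumerate}
\item We have $2s_{2k+1}\le s_{2k}+s_{2k+2}$ and
$2r\,s_{2k}\le s_{2k-1}+s_{2k+1}$. In particular, $d_n(W)$ is nondecreasing in
$n$, and the zeros of $W$ form an interval.
\item If $d_n(W)=0$, then $n$ and $n+1$ are zeros of $W$. Moreover,
$d_n(W)\,d_n(W')\ge0$.
\item If $W$ and $W'$ both have zeros, then they have a common zero.
\item Every source variable has three consecutive zeros.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first inequality comes from the triangle $X[1]\to E_X\to X$. For each
indecomposable summand $Z$ of $E_0$, the space of irreducible maps $X[1]\to Z$
has dimension at least $2$. So $X[1]^2$ is a summand of the middle term of the
Auslander--Reiten triangle $Z[1]\to F\to Z$. Summing over $Z$ gives the second
inequality.

(ii) Let $n=0$, and let $T=X\oplus\overline T$ be a seed in which $X$ is a
source. Then $\End(X)=\mathbb C$, $\Hom(X,\overline T)=0$, and
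$\Hom(\overline T,X)\cong\Hom(\overline T,E_X)$. Thus an $\End(T)$-module
consists of an $\End(\overline T)$-module $N$, a vector space $V$, and an
arbitrary linear map $f\colon V\to N(E_X)$.

The module $\Hom(T,(W\oplus W')[1])$ has no self-extensions, because
$W\oplus W'$ is rigid \cite{KR07}. Hence every linear map $V\to N(E_X)$ has the
form $\varphi_Nf-f\varphi_V$ with $\varphi_N\in\End(N)$ and
$\varphi_V\in\End(V)$. Project to the two summands $N(E_0)$. It follows that
\[
 \Ext^1(X,W\oplus W')\rightrightarrows\Ext^1(E_0,W\oplus W')
\]
is a representation of the Kronecker quiver without self-extensions. The
indecomposable summands of such a representation are all preprojective or all
preinjective. The difference of the two dimensions is therefore $+1$ for all of
them or $-1$ for all of them. This proves (ii) for $n=0$. For $n=1$, apply the
same argument in the opposite category to a seed in which $X[1]$ is a sink. The
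other cases follow by shifting.

(iii) Otherwise we may assume that the last zero $n$ of $W$ precedes all zeros
of $W'$. Then $d_n(W)>0$, while $d_n(W')<0$ by convexity. This contradicts (ii).

(iv) Let $Y$ be a source variable. Since $s_n(Y)\ge0$ for all $n\in\mathbb Z$,
the nondecreasing sequence $d_n(Y)$ is neither always positive nor always
negative. Suppose that it does not vanish at any index of some parity. Then
there is an $n$ with
\[
 d_n(Y[1])=d_{n-2}(Y)<0<d_n(Y).
\]
Let $Y\oplus\overline T$ be a seed in which $Y$ is a source. Then $\overline T$
is compatible with $Y$ and with $Y[1]$. By (ii), $d_n(\overline T)=0$ and
$\overline T$ is compatible with $V_n\oplus V_{n+1}$. The only clusters
containing $\overline T$ are $Y\oplus\overline T$ and $Y[1]\oplus\overline T$, so
one of them contains the summands of $V_n\oplus V_{n+1}$. Then $d_n(Y)=0$ or
$d_n(Y[1])=0$, a contradiction.

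Hence $d_n(Y)$ vanishes at an even index and at an odd index. By monotonicity it
vanishes at two consecutive indices, and (ii) completes the proof.
\end{proof}

\begin{corollary}\label{cor:confine}
\begin{enumerate}
\item Every source variable has a shift that is compatible with $X\oplus E_0$.
\item If $X$ is the only vertex of its color, then every source variable of that
color is a shift of $X$.
\item If $E_X=E_0\oplus E_0$, then any two compatible source variables are both
compatible with some common shift of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:confine}(iv), and it implies (ii). Part
(iii) is clear if one of the two variables is a shift of $X$. Otherwise they have
a common zero by Theorem~\ref{thm:confine}(iii) and (iv). If this zero is odd,
then the adjacent indices are common zeros by Lemma~\ref{lem:sources}(ii).
\end{proof}

\begin{lemma}\label{lem:handle}
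Let $X$ be a source of $K$ with at least two arrows to a vertex $v$. Let $T$ be a
set of vertices containing neither $X$ nor $v$, and suppose that $v$ is the only
vertex outside $T$ adjacent to $T$. Suppose also that the full subquiver on
$T\cup\{v\}$ is that of a handle loop $v$ and the arcs $T$ that it encloses in a
triangulation. Then $K$ is not Banff.
\end{lemma}

\begin{proof}
Let $K$ be a counterexample with the fewest vertices. Choose a source variable
$Y$ with a neighbor $Z$ such that $K/Y$ and $K/Z$ are Banff.

\emph{Case 1:} $Y$ is a shift of $X$.
We may assume that $Y=X$. If $Z\ne v$, then $K/Z$ is a smaller counterexample.
If $Z=v$, then $T$ is a union of components of $K/Z$. It has no source variable
by Lemma~\ref{lem:surfaces}(ii), so $K/Z$ is not Banff.

\emph{Case 2:} $Y$ is not a shift of $X$.
By Corollary~\ref{cor:confine}(i), we may assume that $Y$ is compatible with $X$
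and $v$. By Lemmas~\ref{lem:sources}(iii) and~\ref{lem:surfaces}(ii), $Y$ is
neither $v$ nor a variable of the part $T$ of $K/v$. So some seed contains $X$,
$v$, $T$ and $Y$. In $K/Y$, the variable $X$ is a source variable, and $v$ is a
neighbor of multiplicity at least $2$. Hence $X$ becomes a source after
mutations outside $T\cup\{X,v\}$. These do not change the arrows at $T$, so
$K/Y$ is a smaller counterexample.
\end{proof}

\subsection{Gates and the solvable status}

\begin{definition}\label{def:gated}
A \emph{gated quiver} is a colored quiver with some distinguished vertices,
called \emph{gates}. Each gate must be the only vertex of its color, and some
variable of that color must be a source variable. The other vertices form the
\emph{nucleus}. A source variable is a \emph{gate source} or a \emph{nuclear
source} according to its color.
\end{definition}

All weights at a gate are even. Thus Corollary~\ref{cor:confine} applies to
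every gate source $A$ that is not isolated, with $E_A=E_0\oplus E_0$. The gate
source of a given color is unique up to shift, and every source variable has a
shift compatible with $A\oplus E_A$. By Lemma~\ref{lem:sources}(iii), deleting a
source variable or a neighbor of a gate source from a gated quiver gives a gated
quiver.

\begin{definition}\label{def:solvable}
We define the \emph{solvable} status of a gated quiver $K$ recursively.
\begin{enumerate}
\item If all gates are isolated, then $K$ is solvable when its nucleus is
peelable.
\item Otherwise $K$ is solvable when some gate source $A$ has a neighbor $Z$ such
that $K/A$ and $K/Z$ are solvable.
\end{enumerate}
\end{definition}

Only the gates are used in (ii). The next result shows that the nuclear sources,
of which there may be infinitely many, can be postponed until the end.

\begin{proposition}\label{prop:solvable}
Let $K$ be a gated quiver.
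\begin{enumerate}
\item If $W$ is a nuclear source and $K/W$ is solvable, then $K$ is solvable.
\item If $K$ is solvable and $A$ is a gate source, then $K/A$ is solvable.
\item If $K$ is Banff, then $K$ is solvable.
\end{enumerate}
\end{proposition}

\begin{proof}
Each part is proved by induction on the number of vertices.

(i) The claim is clear if all gates of $K$ are isolated, so assume that they are
not.

\emph{Case 1:} some gate of $K/W$ is not isolated.
Consider the gate used in Definition~\ref{def:solvable}(ii) for $K/W$, and let
$A$ be a gate source of $K$ of that color. Shift $W$ so that it is compatible
with $A\oplus E_A$. Then $A$ is a gate source of $K/W$, and its neighbors there
are its neighbors in $K$ other than $W$. By uniqueness up to shift, $K/\{W,A\}$
and $K/\{W,Z\}$ are solvable for one of these neighbors $Z$. Since $W$ is a
nuclear source of $K/A$ and of $K/Z$, both are solvable by induction. So $K$ is
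solvable.

\emph{Case 2:} all gates of $K/W$ are isolated.
Take a gate source $A$ of $K$ that is not isolated, and shift $W$ as before.
Then $W$ is the only neighbor of $A$. The quiver $K/\{W,A\}$ is solvable, so
$K/A$ is solvable by induction. Definition~\ref{def:solvable}(ii) now holds with
$Z=W$.

(ii) The claim is clear if all gates are isolated. Otherwise let $K/A_0$ and
$K/Z$ be solvable, as in Definition~\ref{def:solvable}(ii), and shift $A$ so
that it is compatible with $A_0\oplus E_{A_0}$. If $A\in\{A_0,Z\}$, we are done.
If not, then $A_0$ is a gate source of $K/A$ with neighbor $Z$. The quivers
$K/\{A,A_0\}$ and $K/\{A,Z\}$ are solvable by induction, and hence so is $K/A$.

(iii) A quiver without arrows is solvable. Otherwise take a source variable $Y$
with a neighbor $Z$ such that $K/Y$ and $K/Z$ are Banff. If $Y$ is nuclear,
apply the induction hypothesis to $K/Y$ and use (i). If $Y$ is a gate source,
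apply it to $K/Y$ and $K/Z$.
\end{proof}

\section{Gated quivers with a surface nucleus}\label{sec:surface}

We treat a single gate first, and then construct a quiver with three gates that
obstruct one another.

Let $\Lambda$ be a lamination without closed curves on a surface $\Sigma$. We
write $\Sigma[\Lambda]$ for the quiver of a triangulation of $\Sigma$ together
with one gate, whose row is twice the coordinate vector of $\Lambda$. If
$\Lambda=\lambda^+(\Gamma)$, then the gate is a source variable and its
neighbors are the arcs of $\Gamma$. A handle curve of $\Lambda$ is
\emph{filled} if the subsurface that it cuts off contains a curve of $\Lambda$
that is not a handle curve. It is \emph{empty} if this subsurface contains no
other curve of $\Lambda$.

\begin{lemma}\label{lem:one-gate}
\begin{enumerate}
\item If $\Sigma$ is good and every handle curve of $\Lambda$ is filled, then
$\Sigma[\Lambda]$ is Banff.
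\item If $\Lambda$ has an empty handle curve, then $\Sigma[\Lambda]$ is not
solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Order the arcs of $\Gamma$ so that the handle loops come last, and use the
arrows from the gate to these arcs in turn as separating arrows. It suffices to
show that cutting $\Sigma$ along any initial segment of this order leaves a good
surface, by Lemma~\ref{lem:surfaces}(i). A component with one marked point would
be bounded by a handle loop of the segment that encloses no other arc of the
segment. This is impossible, since all handle curves are filled.

(ii) Let $v\in\Gamma$ be the corresponding handle loop. If the quiver were
solvable, then we could delete the neighbors of the gate one at a time and keep
it solvable until the gate is isolated. The final nucleus has the part enclosed
by $v$ as a union of components. It is not peelable, by
Lemma~\ref{lem:surfaces}(ii).
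\end{proof}

We now build a surface with four \emph{$p$-arcs} $p_1,q_1,p_2,q_2$ and two
\emph{$e$-arcs} $e_1,e_2$, following Table~\ref{tab:bigons}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
bigon & $B_1$ & $B_2$ & $B_3$ & $B_4$ & $B_5$ & $B_6$\\ \hline
$p$-side & $p_1$ & $p_2$ & $p_1$ & $q_1$ & $p_2$ & $q_2$\\
$e$-side & $e_2$ & $e_1$ & $e_1$ & $e_1$ & $e_1$ & $e_1$\\
entered by & $e_1$ & $e_2,\ p_1$ & $q_1$ & $p_1$ & $q_2$ & $p_2$
\end{tabular}
\medskip
\caption{The six bigons.}\label{tab:bigons}
\end{table}

For each column, take a disk with two strands that cross twice, and label them
by the two sides in that column. They bound a bigon. For each entering label,
attach a handle inside the bigon and add a strand with that label. This strand
starts on the boundary of the disk, crosses the side of the other type, runs
once over its own handle, and returns to the boundary across the same side. The
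entering strands are disjoint, and together they do not separate the bigon.

Join the strands that have equal labels end to end by bands, keeping the surface
oriented. This produces six simple arcs. The $p$-arcs are pairwise disjoint, and
so are the $e$-arcs. Mark the twelve endpoints, one further point between any
two consecutive endpoints, and two points on each boundary component without
endpoints. Finally, glue a triangle to every boundary segment. The former
boundary segments become arcs, called \emph{ears}, and we denote their set by
$\Ears$. Let $\Sigma$ be the resulting surface.

By construction, the six arcs have the following property.
\begin{equation}\label{eq:regions}
\parbox{.84\textwidth}{Each bigon minus its entering strands is connected. Every
other complementary region contains a marked point that is not an endpoint of
the six arcs, even after cutting along $\Ears$.}
\end{equation}
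The bigons have positive genus, so \eqref{eq:regions} also shows that the arcs
are in minimal position. The same holds when the arcs of one type are replaced
by their curves $\lambda^\pm$.

For $i=1,2$, let $\Theta_i$ be a torus with one boundary component and three
marked points, and let $x_i$ be an arc of $\Theta_i$ that cuts off a triangle.
Put $N_i=\{p_i,q_i,x_i\}$.

\begin{definition}\label{def:H}
Fix a triangulation $\Delta$ of $\Sigma\sqcup\Theta_1\sqcup\Theta_2$ that
contains $N_1$, $N_2$ and $\Ears$. The quiver $H$ is obtained from the quiver of
$\Delta$ by adding three pairwise nonadjacent vertices $y_1,y_2,u$. Their rows
on $\Delta$ are twice the coordinate vectors of
\[
 \lambda^+(N_1),\qquad \lambda^+(N_2),\qquad
 \lambda^+(\{e_1,e_2\}\cup\Ears),
\]
respectively. The quiver $H_{12}$ is defined in the same way, with $y_1$ and
$y_2$ replaced by one vertex whose lamination is $\lambda^+(N_1\cup N_2)$.
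\end{definition}

We give $H$ the six colors $\Sigma,\Theta_1,\Theta_2,y_1,y_2,u$. The vertex
$y_i$ is a source with neighbors $N_i$. Mutate at $y_1$ and $y_2$, and then flip
to a triangulation containing $e_1$ and $e_2$ while keeping $\Ears$, $x_1$ and
$x_2$. The lamination of $y_i[1]$ is $\lambda^-(N_i)$. By Lemma~\ref{lem:link},
the three added vertices are still nonadjacent, so $u$ is a source with
neighbors $\{e_1,e_2\}\cup\Ears$. Dually, flips alone make $u$ a sink with
neighbors $\rho^{-1}(\{e_1,e_2\}\cup\Ears)$. Thus $H$ is a gated quiver with
gates $y_1,y_2,u$. It has a reddening sequence, since it is built from a good
surface by mutations and triangular extensions.

\begin{proposition}\label{prop:three-banff}
The quivers $H\setminus y_1$, $H\setminus y_2$ and $H_{12}$ are Banff.
\end{proposition}

\begin{proof}
Each of these quivers has the gate $u$ and one other gate $y$. Mutate at $y$ and
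make $u$ a source as above. Use the arrows from $u$ as separating arrows, taking
the ears first and then
\[
 e_2,\ e_1\quad\text{for }H\setminus y_1,\qquad\qquad
 e_1,\ e_2\quad\text{for }H\setminus y_2\text{ and }H_{12}.
\]
For every initial segment $S$ of this order, we must show that the surface cut
along $S$, together with the gate $y[1]$, gives a Banff quiver. No arc of $S$ is
a loop, so the cut surface is good. By Lemma~\ref{lem:one-gate}(i), it remains
to check that the handle curves of the cut lamination are filled.

Such a curve lies in $\Sigma$, and it cuts off a union of complementary regions
without marked points. By \eqref{eq:regions}, this union is a single bigon $B$,
the curve is the $p$-side of $B$, and the $e$-side of $B$ belongs to $S$.
Moreover, no arc of $S$ enters $B$. If a curve of the gate enters $B$, then its
piece inside $B$ is nonseparating, and the handle curve is filled.

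Each of $B_3,\dots,B_6$ is entered by a curve of the gate that contains its
$p$-side. The bigon $B_1$ matters only for $H\setminus y_2$ and $H_{12}$. There
$e_1$ precedes $e_2$, and $e_1$ enters $B_1$. The bigon $B_2$ matters only for
$H\setminus y_1$ and $H_{12}$. In $H\setminus y_1$, the arc $e_2$ precedes $e_1$
and enters $B_2$. In $H_{12}$, the curve of $p_1$ belongs to the gate and enters
$B_2$.
\end{proof}

\begin{theorem}\label{thm:H}
The quiver $H$ is not Banff.
\end{theorem}

\begin{proof}
Suppose that it is. Then $H$ is solvable by
Proposition~\ref{prop:solvable}(iii). Choose a maximal subset
$S\subseteq\Ears\cup\{x_1,x_2\}$ such that $H/S$ is solvable. The gate sources
of $H/S$ are the shifts of $y_1$, $y_2$ and $u$. They are not isolated, so
$H/(S\cup\{Z\})$ is solvable for some neighbor $Z\notin S$ of $y_1$, $y_2$ or
$u$. By maximality, $Z$ is a $p$-arc or an $e$-arc. By
Proposition~\ref{prop:solvable}(ii), the quiver stays solvable when any two of
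the gates are deleted.

\emph{Case 1:} $Z$ is a $p$-arc.
Delete $y_1$ and $y_2$. One of $B_3,\dots,B_6$ has $p$-side $Z$, and no $e$-arc
enters it. After cutting along $Z$, its $e$-side is an empty handle curve in the
lamination of $u$.

\emph{Case 2:} $Z=e_1$.
Delete $u$ and $y_1[1]$. Neither $p_2$ nor $q_2$ enters $B_2$, so the $p$-side
of $B_2$ is an empty handle curve in the lamination of $y_2[1]$.

\emph{Case 3:} $Z=e_2$.
Delete $u$ and $y_2[1]$. The $p$-side of $B_1$ is an empty handle curve in the
lamination of $y_1[1]$.

Each case contradicts Lemma~\ref{lem:one-gate}(ii).
\end{proof}

\section{Source extensions and the Louise property}\label{sec:main}

Let $P$ be obtained from $H$ by adding a vertex $X$ and single arrows
$y_1\to X\to y_2$. Mutating at $y_1$ gives a seed $t$ of $H$ at which $X$ is a
source of $P$, with neighbors
\[
 L=y_1[1]\oplus y_2 .
\]

\begin{theorem}\label{thm:P}
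The quiver $P$ is Banff, although deleting its source variable $X$ gives a
quiver that is not Banff.
\end{theorem}

\begin{proof}
Since $P/X=H$, the second statement is Theorem~\ref{thm:H}. For the first, start
from $y_1\to X\to y_2$, mutate at $X$ and then at $y_2$, and keep the names of
the vertices. The arrows at these three vertices are now
\[
 X\to y_2\to y_1,\qquad N_2\rightrightarrows y_2,\qquad
 y_1\rightrightarrows N_1\cup N_2,
\]
and the rest of the quiver is unchanged. The arrow $X\to y_2$ is separating.
Deleting $y_2$ leaves $H_{12}$ and an isolated vertex. Deleting $X$ and mutating
again at $y_2$ gives $H$ with one additional arrow $y_1\to y_2$. This arrow is
separating, and its two deletions are $H\setminus y_1$ and $H\setminus y_2$.
Proposition~\ref{prop:three-banff} completes the proof.
\end{proof}

We will add a second copy of $X$, displaced by a large shift. The next two
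lemmas concern variables and shifts of $H$. The \emph{reach} of a variable is the
number of integers $k$ for which it is compatible with $u[k]$. These integers
form an interval, by Theorem~\ref{thm:confine}(i).

\begin{lemma}\label{lem:reach}
Gate sources of $H$ have reach at most $3$, and all source variables of $H$ have
reach at most $6$.
\end{lemma}

\begin{proof}
\emph{Case 1:} a variable $W$ of color $\Sigma$.
We show that its reach is at most $2$. Otherwise we may assume that $W$ is
compatible with $u[-1]$, $u$ and $u[1]$. By Lemma~\ref{lem:sources}(ii), it is
compatible with $E_u$ and $E_u[-1]$. These include the arcs of $\Ears$ and of
$\rho^{-1}\Ears$, all of which are reached from the initial seed by flips. The
restriction of $g(W)$ to $\Sigma$ is nonzero because of its color. By (C3), it
is the lamination of a nonempty set of arcs compatible with $\Ears$ and with
$\rho^{-1}\Ears$. But every marked point of $\Sigma$ is cut off by an arc in one
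of these two sets, and that arc crosses every arc ending at the point. This is a
contradiction.

\emph{Case 2:} a gate source $Y$.
If $Y$ is compatible with $u[k-1]$ and $u[k]$, then $u[k]$ is compatible with
$Y$ and $Y[1]$, and hence with $E_Y$. Since $Y$ has a neighbor of color
$\Sigma$, its reach is at most $3$.

\emph{Case 3:} a source variable $Y$ of color $\Theta_i$.
Suppose that $Y$ is compatible with $y_i[-1]$, $y_i$ and $y_i[1]$. Then $Y$ is
an arc of the component $\Theta_i$ of $H/y_i$, and it is compatible with $x_i$
and $\rho^{-1}x_i$. So both its endpoints are at the third marked point. Thus
$Y$ is the handle loop at this point or an arc enclosed by that loop, contrary
to Lemmas~\ref{lem:sources}(iii) and~\ref{lem:surfaces}(ii). Hence $Y$ is
compatible with at most two shifts of $y_i$. By
Corollary~\ref{cor:confine}(iii), each $u[k]$ compatible with $Y$ is compatible
with one of them. By Case 2, the reach of $Y$ is at most $6$.
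\end{proof}

\begin{lemma}\label{lem:inherit}
Let $W$ be a shift of $L$, let $y_i[k_0]$ be a summand of $W$, and let
$|k-k_0|\ge3$. In a seed containing $y_i[k]$, the restriction of $g(W)$ to
$\Theta_i$ is a lamination that consists of at least two copies of one handle
curve, together with curves outside the subsurface that it cuts off.
\end{lemma}

\begin{proof}
Write $y=y_i$ and $\Theta=\Theta_i$. For every $k$, the surface $\Theta$ is a
component of $H/y[k]$. Let $\Lambda_k$ be the lamination on it given by $g(W)$.
Then $\Lambda_{k_0}=0$. The neighbor of $y[k]$ in $\Theta$ is
$\xi_k=\rho^kx_i$, with multiplicity $2$. By (C3) and
Lemma~\ref{lem:sources}(iv), in any triangulation containing $\xi_k$ we have
\begin{equation}\label{eq:recursion}
 \Lambda_{k+1}=\Lambda_k+2a_k\,\mathbf e_{\xi_k},\qquad
 a_k=\dim\Ext^1(y[k+1],W).
\end{equation}
In particular, every $\Lambda_k$ is twice a lamination.

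We have $a_{k_0-1}=0$, $a_{k_0}\ge1$ and $a_{k_0-2}\ge1$. Applying
Theorem~\ref{thm:confine}(i) to $y$, with $r=3$, gives
$a_{k-1}+a_{k+1}\ge10a_k$. Hence $a_{k+1}\ge9a_k$ for $k\ge k_0$, and
$a_{k-1}\ge9a_k$ for $k\le k_0-2$.

Call a lamination \emph{peripheral} if it has no closed curves and lies in a
collar of the boundary. Its curves are then among the three curves
$\lambda^+(\xi_k)$ and the three handle curves. Each of these crosses $\xi_k$ at
most twice. Let $k\ge k_0$, and suppose that $\Lambda_k$ is peripheral with
$n<a_k$ curves, as it is for $k=k_0$. Cutting along $\xi_k$ leaves $\eta\le n$
copies of $\lambda^+(v)$, for one of the two handle loops $v$ of the cut
surface. In a triangulation containing $\xi_k$ and $v$, the coordinates of
$\Lambda_k$ are therefore $\zeta\mathbf e_{\xi_k}+\eta\mathbf e_v$ with
$|\zeta|\le2n$. By \eqref{eq:recursion},
\[
 \Lambda_{k+1}=(\zeta+2a_k)\,\lambda^+(\xi_k)+\eta\,\lambda^+(v),
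 \qquad \zeta+2a_k>0 .
\]
This lamination is peripheral and has at most $2a_k+3n<a_{k+1}$ curves, so the
induction continues.

For $k>k_0$, the lamination $\Lambda_k$ contains $\lambda^+(\xi_{k-1})$. This
curve differs from $\lambda^\pm(\xi_k)$, so its coordinate vector is not a
multiple of $\mathbf e_{\xi_k}$. Hence $\eta>0$, and $\eta$ is even. This proves
the lemma for $k\ge k_0+2$.

For $k\le k_0-3$, run \eqref{eq:recursion} backwards from $\Lambda_{k_0-1}=0$.
The argument is the same, with $\lambda^-$ in place of $\lambda^+$.
\end{proof}

The variable $u$ is also a source variable of $P$. To see this, mutate $P$ at
$y_1$, $X$ and $y_2$ in turn, and then flip as before. Let $F$ be the set of
shifts of $u$, taken in $P$, that are compatible with $X$. Each element of $F$
is a source variable of $P/X=H$ of color $u$, so it is also a shift of $u$ in
$H$. The shifts in $F$ are consecutive in $P$. All but at most one of them are
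therefore compatible with $X[1]$, and hence with the neighbor $y_2$ of $X$. By
Lemma~\ref{lem:reach}, the set $F$ is finite. Choose $m\ge0$ such that
$F\subseteq\{u[k]:|k|\le m\}$, where the shifts are now taken in $H$, and put
$j=2m+7$.

\begin{definition}\label{def:Q}
The quiver $Q$ is obtained from the quiver of $H$ at the seed $t$ by adding two
vertices $X$ and $X'$ and two arrows $X\rightrightarrows X'$. The rows of $X$
and $X'$ on $H$ are $g(L)$ and $g(L[j])$, respectively, where $L[j]$ is the
shift in $H$.
\end{definition}

We have $Q/X'=P$. At the seed $t[j]$ of $H$, the quiver $Q/X$ is also a copy of
$P$, with $X'$ in the role of $X$. The vertex $X$ is a source of $Q$. Mutate at
$X$ and then pass to the seed $t[j]$. By Lemma~\ref{lem:link}, $X'$ becomes a
source. Thus
\begin{equation}\label{eq:neighbors}
 E_X=X'^{\,2}\oplus L,\qquad E_{X'}=X[1]^2\oplus L[j],
\end{equation}
where $X[1]$ is the shift in $Q$. The row of $X[1]$ on $H$ is $-g(L)=g(L[1])$ at
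the seed $t$.

\begin{proposition}\label{prop:only-two}
Every source variable of $Q$ is a shift of $X$ or of $X'$.
\end{proposition}

\begin{proof}
Suppose that $Y$ is another source variable. By Corollary~\ref{cor:confine}(i),
we may assume that $Y$ is compatible with $X$ and $X'$. Then $Y$ is a source
variable of $Q/X'$, of $Q/X$ and of $H$. Apply Corollary~\ref{cor:confine}(iii)
to $u$ in $Q/X'=P$. It shows that $Y$ is compatible with an element of $F$. The
same argument in $Q/X$ shows that $Y$ is compatible with an element of $F[j]$.
So $Y$ has reach at least $j-2m+1>6$ in $H$, contrary to Lemma~\ref{lem:reach}.
\end{proof}

\begin{theorem}\label{thm:main}
The quiver $Q$ is Banff but not Louise.
\end{theorem}

\begin{proof}
An arrow $X\to X'$ is separating, and both deletions are mutation equivalent to
$P$. By Theorem~\ref{thm:P}, $Q$ is Banff.

Suppose that $Q$ is Louise. Then some source variable $Y$ has a neighbor $Z$
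such that $Q/\{Y,Z\}$ is Louise, and hence Banff. By
Proposition~\ref{prop:only-two}, we may assume that $Y\in\{X,X'\}$. By
\eqref{eq:neighbors}, there are three cases.

\emph{Case 1:} $(Y,Z)=(X,X')$ or $(Y,Z)=(X',X[1])$.
Then $Q/\{Y,Z\}=H$, which is not Banff by Theorem~\ref{thm:H}.

\emph{Case 2:} $Y=X$ and $Z$ is a summand of $L$.
Then $Z$ is a shift of some $y_i$. The quiver $Q/\{Y,Z\}$ consists of $H/Z$ and
the vertex $X'$, whose row is the restriction of $g(L[j])$. By
Lemma~\ref{lem:sources}(iii), mutations in $H/Z$ make $X'$ a source. The surface
$\Theta_i$ is a component of $H/Z$. By Lemma~\ref{lem:inherit}, the source $X'$
has at least two arrows to a handle loop $v$ of $\Theta_i$, and it has no arrows
to the arcs enclosed by $v$. Lemma~\ref{lem:handle} shows that $Q/\{Y,Z\}$ is
not Banff.

\emph{Case 3:} $Y=X'$ and $Z$ is a summand of $L[j]$.
The quiver $Q/\{Y,Z\}$ consists of $H/Z$ and the vertex $X[1]$, whose row is the
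restriction of $g(L[1])$. Since $j-1\ge3$, the argument of Case 2 applies with
$X[1]$ in place of $X'$.

Every case gives a contradiction, so $Q$ is not Louise.
\end{proof}

\end{document}
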